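\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tp}{\widetilde{p}}

\begin{document}

\title[Moment sums and quantization errors on sponges]
{Exact order of the moment sums and quantization errors for self-affine measures on sponges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E\subset\R^d$ be a diagonal self-affine sponge with separated principal projections and $\mu$ a self-affine measure on $E$. No common ordering of the contraction ratios is assumed. We prove that, for every real $q$, the $q$th moment sum of $\mu$ at scale $\delta$ is comparable to
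$\delta^{-\tau}(\log\frac1\delta)^{-\beta}(\log\log\frac1\delta)^{\gamma}$, and we determine all three exponents. This yields the exact order of the covering numbers of $E$ and of the quantization errors for $\mu$. The upper Minkowski content and the upper quantization coefficient are always finite but, unlike on Bedford-McMullen carpets, they can vanish. We also settle a question and a conjecture of Kolossv\'ary on closed formulas for $\tau$.
\end{abstract}

\maketitle

\section{Introduction}
Fix an integer $d\geq2$ and a finite set $G$. For $i\in G$ and $1\leq j\leq d$, let $f_{i,j}$ be a similitude of $\R$, of ratio $e^{-\chi_j(i)}<1$, which maps $[0,1]$ into itself. Put
\[
f_i(x):=\big(f_{i,1}(x_1),\ldots,f_{i,d}(x_d)\big),\qquad\chi(i):=(\chi_1(i),\ldots,\chi_d(i)).
\]
Given a probability vector $(p_i)_{i\in G}$ with positive entries, Hutchinson's theorem \cite{Hut} provides a non-empty compact set $E$ and a probability measure $\mu$ with
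\[
E=\bigcup_{i\in G}f_i(E),\qquad\mu=\sum_{i\in G}p_i\,\mu\circ f_i^{-1}.
\]
The set $E$ is called a sponge. We assume that no coordinate is constant on $E$.

For $\emptyset\neq A\subset\{1,\ldots,d\}$, write $i\sim_Ai'$ if $f_{i,j}=f_{i',j}$ for all $j\in A$. Let $G_A$ be the set of equivalence classes; we regard these sets as disjoint alphabets. For $a\in G_A$, put $p_a:=\sum_{i\in a}p_i$, and let $v_a\in\R^d$ be obtained from $\chi(i)$, $i\in a$, by replacing the coordinates outside $A$ with zeros. For $\omega\in G^{\mathbb N}$ and $t\geq0$, set
\[
\ell_j(\omega,t):=\min\{h\geq0:\chi_j(\omega_1)+\cdots+\chi_j(\omega_h)\geq t\}.
\]
An ordering is a permutation $\sigma$ of $\{1,\ldots,d\}$, and we write $A_n:=\{\sigma_1,\ldots,\sigma_n\}$. We say that $\sigma$ \emph{fits} $(\omega,t)$ if $\ell_{\sigma_1}(\omega,t)\geq\cdots\geq\ell_{\sigma_d}(\omega,t)$. Fix a set $\cO$ of orderings such that every pair $(\omega,t)$ is fitted by a member of $\cO$. Throughout, we assume that for $\sigma\in\cO$ and $1\leq n\leq d$,
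\begin{equation}\label{sep}
i\not\sim_{A_n}i'\quad\Longrightarrow\quad\prod_{j\in A_n}f_{i,j}((0,1))\cap\prod_{j\in A_n}f_{i',j}((0,1))=\emptyset.
\end{equation}
This is the separation of principal projections condition of \cite{FK,K23}. It covers the carpets of Bedford-McMullen, Lalley-Gatzouras \cite{LG} and Bara\'nski \cite{Bar}, and their analogues in all dimensions.

We study two quantities. The moment sum of order $q\in\R$ is
\[
\cM_q(\delta):=\sup\sum_l\mu(B_l)^q,
\]
the supremum being over families of disjoint closed balls of radius $\delta$ centred in $E$. Its power exponent is the $L^q$-spectrum of $\mu$. The number $\cM_0(\delta)$ is comparable to the covering number of $E$, and to $\delta^{-d}$ times the volume of the $\delta$-neighbourhood of $E$. The $k$th quantization error of order $r>0$ is
\[
e_{k,r}(\mu):=\inf_{1\leq{\rm card}(\alpha)\leq k}\bigg(\int{\rm dist}(x,\alpha)^rd\mu(x)\bigg)^{1/r}.
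\]
The upper and lower limits of $k^{r/s}e^r_{k,r}(\mu)$ are the $s$-dimensional quantization coefficients; see \cite{GL}. We write $a\lesssim b$ if $a/b$ is bounded above, and $a\asymp b$ if also $b\lesssim a$.

The power exponents are known. After planar work of Feng and Wang \cite{FW}, Kolossv\'ary \cite{K23} obtained a variational formula for the $L^q$-spectrum under (\ref{sep}). Kesseb\"ohmer, Niemann and Zhu \cite{KNZ} showed how this spectrum governs the quantization dimension $s_r$.

Much less is known about the exact order. For Bedford-McMullen carpets, Zhu \cite{Zhu} proved that $e_{k,r}(\mu)\asymp k^{-1/s_r}$, completing \cite{KZ}, and he later treated Lalley-Gatzouras carpets \cite{Zhu2}. Huang, Rao, Wen and Xu \cite{HRWX} proved that $\cM_0(\delta)\asymp\delta^{-\dim_BE}$ for Lalley-Gatzouras sponges and for planar Bara\'nski carpets. All these orders are pure powers. To our knowledge, the order of $e_{k,r}(\mu)$ has remained open for Bara\'nski carpets, and that of $\cM_0(\delta)$ for Bara\'nski sponges in $\R^3$. We solve the problem for all sponges satisfying (\ref{sep}).

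Write $\one:=(1,\ldots,1)$ and, for $q\in\R$ and $\theta\in\R^d$,
\begin{gather}
Z_A(\theta):=\sum_{a\in G_A}p_a^qe^{-\theta\cdot v_a},\nonumber\\
\tau_\sigma(q):=\inf\{\theta\cdot\one:Z_{A_n}(\theta)\leq1\mbox{ for }1\leq n\leq d\},\qquad\tau(q):=\max_{\sigma\in\cO}\tau_\sigma(q).\label{dual}
\end{gather}
A vector $\theta$ satisfying these $d$ inequalities is called \emph{feasible} for $\sigma$. An ordering $\sigma\in\cO$ is \emph{dominant} if $\tau_\sigma(q)=\tau(q)$.

\begin{theorem}\label{mthm1}
For every $q\in\R$, there are $\beta(q)\in2^{-d}\mathbb Z\cap[0,\frac{d-1}2]$ and $\gamma(q)\in\{0,\ldots,d-1\}$, given by (\ref{exponents}) and (\ref{global}) below, such that
\[
\cM_q(\delta)\asymp\delta^{-\tau(q)}\Big(\log\frac1\delta\Big)^{-\beta(q)}\Big(\log\log\frac1\delta\Big)^{\gamma(q)}\qquad(\delta\to0).
\]
If $\beta(q)=0$, then $\gamma(q)=0$.
\end{theorem}

\begin{theorem}\label{mthm2}
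Let $r>0$, let $q_r\in(0,1)$ be the solution of $\tau(q)=rq$, and put $s_r:=rq_r/(1-q_r)$. Then
\[
e_{k,r}(\mu)\asymp k^{-\frac1{s_r}}\Big((\log k)^{-\beta(q_r)}(\log\log k)^{\gamma(q_r)}\Big)^{\frac1r+\frac1{s_r}}\qquad(k\to\infty).
\]
\end{theorem}

So the Minkowski contents of $E$ are positive and finite when $\beta(0)=0$, and are zero otherwise. The same dichotomy holds for the quantization coefficients, according to the value of $\beta(q_r)$.

The equations $Z_{A_n}(\theta)=1$, $1\leq n\leq d$, can be solved successively and have a unique solution $\theta^\sigma$. The number $\tau^*_\sigma(q):=\theta^\sigma\cdot\one$ is the \emph{closed form} of \cite{K23}, where it is shown that $\max_\sigma\tau^*_\sigma$ bounds the spectrum from above. Planar examples with strict inequality for $q>1$ are due to Fraser, Lee, Morris and Yu \cite{FLMY}. The next theorem evaluates the exponents in the typical case and shows that each kind of correction occurs.

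\begin{theorem}\label{mthm3}
\begin{enumerate}
\item[\rm(a)] Suppose that the vectors $\chi(i)$ span $\R^d$. Then $\gamma(q)=0$, and for each dominant ordering the infimum in (\ref{dual}) is attained at a unique point. Moreover, $2\beta(q)$ is the least number, over dominant orderings, of constraints which are strict at that point.
\item[\rm(b)] For every $r>0$, some self-affine measure on a planar Bara\'nski carpet has $\beta(q_r)=\frac12$. Its quantization coefficients therefore vanish.
\item[\rm(c)] There is a Bara\'nski sponge in $\R^3$, generated by five maps, with $\beta(0)=\frac12$ and $\dim_BE<\tau^*_\sigma(0)$ for all $\sigma\in\cO$.
\item[\rm(d)] There are sponges in $\R^5$ and in $\R^7$ for which, respectively,
\[
\cM_0(\delta)\asymp\delta^{-3}\big(\log\tfrac1\delta\big)^{-3/4},\qquad
\cM_0(\delta)\asymp\delta^{-4}\big(\log\tfrac1\delta\big)^{-3/2}\log\log\tfrac1\delta.
\]
\end{enumerate}
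\end{theorem}

By (c), the closed formula stated for the box dimension of Bara\'nski sponges in the preprint \cite[Theorem 2.5]{K21} needs an additional hypothesis. On the positive side, Proposition \ref{conj} proves the conjecture made in \cite[Section 4]{K23} about a sponge of Fraser and Jurga \cite{FJ}. Remark \ref{question} answers \cite[Question 2.4]{K23}.

Our starting point is the idea of Zhu \cite{Zhu}. He separates the code of an approximate square into two independent words, weighs them by a product measure, and controls the overlaps that arise on passing back to squares. In his setting the relevant cylinders carry a fixed proportion of that measure. When the ordering varies, they may carry a vanishing proportion, and the difficulty is to find its order. We first use the overlap count, with a window of linear size, to show that an optimal product measure exists. We then compute the mass of the relevant cylinders. Some of the $d$ words have lengths of intermediate order, such as $\sqrt t$, and these produce the exponents in (d).

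Formula (\ref{dual}) is dual to the variational formula of \cite{K23}; a planar formula of a similar kind appears in \cite{QWW}. Section 4 uses the classical tools of Poissonization and exponential tilting. Factors $t^{-1/2}$ are familiar from \cite{BR,NS}, and related non-degenerate asymptotics from \cite{PW}. We allow arbitrary degeneracy and give the proofs in full.

\section{Preliminaries}
The letter $K$ denotes a constant which may change from line to line. It never depends on the scale or on the words under consideration. Let $\nu$ be the Bernoulli measure on $G^{\mathbb N}$ with weights $p_i$ and $\Pi$ the coding map, so that $\mu=\nu\circ\Pi^{-1}$. The approximate cube of $\omega$ at level $t$ is
\[
Q_t(\omega):=\{\omega':f_{\omega'_h,j}=f_{\omega_h,j}\mbox{ for all }j\mbox{ and all }h\leq\ell_j(\omega,t)\}.
\]
The numbers $\ell_j(\cdot,t)$ are constant on this set, so we may speak of an ordering fitting a cube. The cubes form a finite partition $\Omega_t$ of $G^{\mathbb N}$, which becomes finer as $t$ grows. For $Q=Q_t(\omega)$, put
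\[
F_Q:=\prod_{j=1}^df_{\omega_1,j}\circ\cdots\circ f_{\omega_{\ell_j},j}([0,1])\supset\Pi(Q),\qquad\Sigma_q(t):=\sum_{Q\in\Omega_t}\nu(Q)^q.
\]

\begin{remark}
Three elementary facts will be used repeatedly.
\begin{enumerate}
\item[\rm(f1)] The sides of $F_Q$ lie between $K^{-1}e^{-t}$ and $e^{-t}$, and the boxes $F_Q$, $Q\in\Omega_t$, have disjoint interiors. Indeed, let $\omega,\omega'$ lie in different cubes. Take the first $h$ with $\omega_h\not\sim_A\omega'_h$, where $A=\{j:\ell_j(\omega,t)\geq h\}$. For $j\in A$, the two sequences use the same maps before position $h$, so $\ell_j(\omega',t)\geq h$ too. As $A=A_n$ for some $\sigma\in\cO$ and some $n$, (\ref{sep}) applies.
\item[\rm(f2)] For $0\leq s\leq1$, each $Q\in\Omega_t$ is the union of at most $K$ cubes of $\Omega_{t+s}$, each of mass at least $\nu(Q)/K$. This is because each $\ell_j$ increases by a bounded amount. Hence $\Sigma_q(t+s)\asymp\Sigma_q(t)$.
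\item[\rm(f3)] Some word $w$ satisfies $f_w([0,1]^d)\subset(0,1)^d$. The $j$th projection of $E$ is a self-similar set with more than one point, so it meets $(0,1)$. This gives a word which works in coordinate $j$, and we concatenate these $d$ words.
\end{enumerate}
\end{remark}

A \emph{$\sigma$-tuple} is a list $u=(u_d,\ldots,u_1)$, where $u_n$ is a possibly empty word over $G_{A_n}$. If the concatenation $u_d\cdots u_1$ reads $a_1\cdots a_N$, we put
\[
p(u):=\prod_hp_{a_h},\qquad v(u):=\sum_hv_{a_h},\qquad\langle u\rangle:=\{\omega:\omega_h\in a_h\mbox{ for }h\leq N\}.
\]
If $\sigma$ fits $Q\in\Omega_t$, then $Q=\langle u\rangle$ for the tuple with $|u_d|+\cdots+|u_n|=\ell_{\sigma_n}$ for all $n$. We call it the \emph{code} of $Q$. It satisfies $p(u)=\nu(Q)$ and $|v(u)-t\one|\leq K$. We enlarge the set of codes to
\[
\cU_\sigma(t,C):=\{\sigma\mbox{-tuples }u:|v(u)-t\one|\leq C\}.
\]
The cost of this enlargement is given by the following overlap count.

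\begin{lemma}\label{overlap}
Choose any point $\omega^u\in\langle u\rangle$ for each $u\in\cU_\sigma(t,C)$. Then the map $u\mapsto Q_t(\omega^u)$ is at most $e^{K(C+1)}$-to-one, and
\[
|\log\nu(Q_t(\omega^u))-\log p(u)|\leq K(C+1),
\]
where $K$ does not depend on $C$. Consequently,
\begin{equation}\label{window}
\sum_{u\in\cU_\sigma(t,C)}p(u)^q\leq e^{K(C+1)}\Sigma_q(t).
\end{equation}
\end{lemma}
\begin{proof}
Put $b_n:=|u_d|+\cdots+|u_n|$ and $j=\sigma_n$. The sum of $\chi_j(\omega^u_h)$ over $h\leq b_n$ is the $j$th coordinate of $v(u)$. Hence $|\ell_j(\omega^u,t)-b_n|\leq R$, where $R:=\lceil C/\min\chi\rceil+1$.

Both $\langle u\rangle$ and $Q_t(\omega^u)$ are product sets. They impose the same condition at every position which does not lie between $b_n$ and $\ell_{\sigma_n}$ for some $n$. There are at most $dR$ exceptional positions, and this gives the estimate for the masses. Given the cube, there are at most $(2R+1)^d$ choices for $(b_n)$. After that there are at most ${\rm card}(G)^{dR}$ choices for $u$.
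\end{proof}

\begin{lemma}\label{balls}
For every $q\in\R$, we have $\cM_q(\delta)\asymp\Sigma_q(\log\frac1\delta)$.
\end{lemma}
\begin{proof}
By (f2), bounded changes of level are harmless. Let $\delta=\sqrt d\,e^{-t}$. A ball of radius $\delta$ centred in $\Pi(Q)$ contains $\Pi(Q)$. This gives the upper bound for $q<0$. It also gives the lower bound for $q\geq0$: take one such ball for each $Q$, and use (f1) to split them into boundedly many disjoint families. For the upper bound when $q\geq0$, note that each ball meets at most $K$ boxes, and each box meets at most $K$ disjoint balls.

It remains to prove the lower bound for $q<0$. Given $Q\in\Omega_t$, take $\omega\in Q$ and a fitting ordering $\sigma$. Form $\omega'$ by inserting the word $w$ of (f3) into $\omega$ after each of the $d$ blocks of the code. Then $\omega'\in\langle u'\rangle$, where $u'\in\cU_\sigma(t,K)$ is the code with the classes of the letters of $w$ appended to each block. By Lemma \ref{overlap}, the map $Q\mapsto Q':=Q_t(\omega')$ is boundedly many-to-one, and $\nu(Q')\asymp\nu(Q)$.

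For each $j$, a copy of $w$ begins in $\omega'$ after position $\ell_j(\omega',t)$ and within a bounded distance of it. So the ball of radius $K^{-1}e^{-t}$ about $\Pi(\omega')$ lies in the interior of $F_{Q'}$. By (f1), its measure is at most $\nu(Q')$. Keeping one ball for each $Q'$, we obtain $\cM_q(K^{-1}e^{-t})\gtrsim\Sigma_q(t)$.
\end{proof}

\section{The optimal product measure for $\mu$}
Fix $q$. For $\theta\in\R^d$, we write
\[
\tp_a:=p_a^qe^{-\theta\cdot v_a},\qquad\tp(u):=p(u)^qe^{-\theta\cdot v(u)},\qquad m_n:=\sum_{a\in G_{A_n}}\tp_av_a=-\nabla Z_{A_n}(\theta).
\]
The coordinates of $m_n$ are positive on $A_n$ and zero elsewhere. Hence $m_1,\ldots,m_d$ is a basis of $\R^d$.

\begin{lemma}\label{product}
If $\theta$ is feasible for $\sigma$, then the sum of $\nu(Q)^q$ over the cubes $Q\in\Omega_t$ fitted by $\sigma$ is at most $Ke^{t\theta\cdot\one}$.
\end{lemma}
\begin{proof}
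Add to $G_{A_n}$ one extra letter of weight $1-Z_{A_n}(\theta)$. The weights $\tp_a$ then define a Bernoulli measure on sequences over each of the $d$ alphabets. Let $W$ be the product of these measures. For the code $u$ of $Q$,
\[
W([u_d]\times\cdots\times[u_1])=\tp(u)\asymp\nu(Q)^qe^{-t\theta\cdot\one}.
\]
These cylinders are disjoint. Indeed, $u_d$ is the shortest prefix of its sequence for which coordinate $\sigma_d$ of $v$ reaches $t$. Given $u_d$, the word $u_{d-1}$ is the shortest prefix which brings coordinate $\sigma_{d-1}$ of the total up to $t$, and so on.
\end{proof}

The infimum in (\ref{dual}) is over a non-compact set. The next result shows that it is attained whenever it matters.

\begin{proposition}\label{attained}
The number $\tau(q)$ is finite, and for every dominant $\sigma$ the infimum in (\ref{dual}) is attained. For any ordering, a feasible $\theta$ is a minimizer if and only if
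\begin{equation}\label{kkt}
\one=\sum_{n\in\cA}c_nm_n\quad\mbox{with all }c_n\geq0,\qquad\mbox{where }\cA:=\{n:Z_{A_n}(\theta)=1\}.
\end{equation}
In that case $d\in\cA$ and $c_d>0$.
\end{proposition}
\begin{proof}
Large positive $\theta$ are feasible, so $\tau(q)<\infty$. By Lemma \ref{product}, we have $\limsup_tt^{-1}\log\Sigma_q(t)\leq\tau(q)$. Fix $\sigma$. For a non-negative vector $\xi=(\xi_a)$, indexed by the letters of all the alphabets $G_{A_n}$, put
\[
|\xi|_n:=\sum_{a\in G_{A_n}}\xi_a,\qquad V\xi:=\sum_a\xi_av_a,\qquad\Phi(\xi):=\sum_{n=1}^d\sum_{a\in G_{A_n}}\xi_a\log\frac{|\xi|_n\,p_a^q}{\xi_a}.
\]
The function $\Phi$ is concave and positively homogeneous. Consider the tuples in which each letter $a$ occurs $\lfloor t\xi_a\rfloor$ times. They belong to $\cU_\sigma(t,t|V\xi-\one|+K)$, and by Stirling's formula the sum of $p(u)^q$ over them is $e^{t\Phi(\xi)+o(t)}$. So (\ref{window}) gives
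\[
\Phi(\xi)\leq\tau(q)+K|V\xi-\one|\qquad\mbox{for all }\xi.
\]
In particular, $\tau(q)$ is finite.

The convex cone $\{(V\xi,y):y\leq\Phi(\xi)\}$ is thus disjoint from the open convex set $\{(x,y):y>\tau(q)+K|x-\one|\}$. Separate them by a hyperplane through the origin. It is not vertical, since the second set projects onto $\R^d$. We obtain $\theta$ with
\[
\Phi(\xi)\leq\theta\cdot V\xi\quad\mbox{for all }\xi,\qquad\theta\cdot\one\leq\tau(q).
\]
Taking $\xi_a=\tp_a$ on $G_{A_n}$ and zero elsewhere yields $Z_{A_n}(\theta)\log Z_{A_n}(\theta)\leq0$. So $\theta$ is feasible, and it is a minimizer if $\sigma$ is dominant.

The constraints are smooth and convex, with independent gradients. Hence the Karush-Kuhn-Tucker condition (\ref{kkt}) is necessary and sufficient. Finally, only $m_d$ has a non-zero coordinate $\sigma_d$.
\end{proof}

\section{The mass of a window in the product space}
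This section concerns only weighted words. Let $I_1,\ldots,I_d$ be disjoint finite alphabets. Each letter has a weight $\tp_a>0$ and a vector $v_a\in\R^d$, and each alphabet has total weight at most one. Let $\cA$ be the set of $n$ for which $I_n$ has total weight one. We assume that the vectors $m_n:=\sum_{a\in I_n}\tp_av_a$, $n\in\cA$, are linearly independent, and that
\[
\one=\sum_{n\in\cA}c_nm_n,\quad c_n\geq0.
\]
Put $S:=\{n\in\cA:c_n>0\}$ and $B:=\cA\setminus S$. For a tuple $u$ consisting of one word over each alphabet, $\tp(u)$ is the product of the weights and $v(u)$ is the sum of the vectors. We wish to estimate
\[
\mathcal G_C(T):=\sum_{u:\,|v(u)-T\one|\leq C}\tp(u).
\]

For $U\subset\cA$, write
\[
L(U):={\rm span}\{v_a:a\in I_n,\ n\in U\},\qquad M(U):={\rm span}\{m_n:n\in U\}\subset L(U).
\]
A \emph{profile} is a point $x\in[0,\frac12]^B$, extended by $x_n=1$ for $n\in S$. It describes tuples whose $n$th word has length about $T^{x_n}$. For $y>0$, put $U_x(y):=\{n\in\cA:x_n\geq y\}$.

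We call $x$ \emph{admissible} if, for every $y\in(0,\frac12]$, some combination of all the vectors $m_n$, $n\in U_x(y)\setminus S$, with strictly positive coefficients belongs to $L(U_x(2y))$. The empty combination is zero. Informally, a drift of size $T^y$ has to be absorbed by the fluctuations of words of length at least $T^{2y}$. Let $X$ be the set of admissible profiles; it contains $0$. Define
\begin{gather}
\kappa(x):=\int_0^{1/2}\Big(\dim L(U_x(2y))-\dim\big(L(U_x(2y))\cap M(U_x(y))\big)\Big)dy,\nonumber\\
\beta:=\min_X\kappa,\qquad X^*:=\{x\in X:\kappa(x)=\beta\},\qquad\gamma:=\dim X^*.\label{exponents}
\end{gather}

\begin{lemma}\label{poly}
The sets $X$ and $X^*$ are finite unions of compact polytopes, and $\kappa(x)-\beta\asymp{\rm dist}(x,X^*)$ on $X$. Also, $\beta\in2^{-d}\mathbb Z\cap[0,\frac{d-1}2]$ and $\gamma\leq d-1$.
\end{lemma}
\begin{proof}
The signs of the forms
\begin{equation}\label{forms}
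x_n,\qquad x_n-x_{n'},\qquad x_n-2x_{n'}\qquad(n,n'\in\cA)
\end{equation}
divide $[0,\frac12]^B$ into finitely many convex cells. The function $\kappa$ is Lipschitz and is affine on each cell. It suffices to test admissibility at the values $y=x_n>0$, $n\in B$. Indeed, raising $y$ to the next such value preserves $U_x(y)$ and can only shrink $U_x(2y)$. Hence $X$ is a union of cells.

Given $x$ and $y$, choose $y'$ slightly smaller than $y$. For all $x'$ near $x$, we then have $U_{x'}(y')=U_x(y)$ and $U_{x'}(2y')=U_x(2y)$. So $X$ is closed. The assertions on $X^*$ and on $\kappa-\beta$ follow by writing the points of each closed cell as convex combinations of its vertices.

At a vertex, each non-zero coordinate is linked to the value $1$ by equations $x_n=x_{n'}$ and $x_n=2x_{n'}$. It therefore equals $2^{-h}$ for some $h\leq{\rm card}(B)\leq d-1$. This gives $\beta\in2^{-d}\mathbb Z$. Finally, $0\leq\beta\leq\kappa(0)=\frac12(\dim L(S)-{\rm card}(S))$.
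\end{proof}

For a positive definite matrix $\Gamma$, write $\|w\|_\Gamma:=(w^{\top}\Gamma^{-1}w)^{1/2}$. We need a local estimate which is uniform when the parameters have very different sizes.

\begin{lemma}\label{local}
Fix finitely many vectors $v_a\in\R^d$. Let $N_a$ be independent Poisson variables with means $\lambda_a\geq0$, and for $y\in\R^d$ put
\[
Y:=\sum_aN_av_a,\qquad\Gamma:={\rm Id}+\sum_a\lambda_av_av_a^{\top},\qquad\rho:=\|y-\mathbb EY\|_\Gamma.
\]
There is $C_0$ such that, for each $C\geq C_0$ and uniformly in $(\lambda_a)$ and $y$,
\[
(\det\Gamma)^{-1/2}\,1_{\{\rho\leq1\}}\lesssim\mathbb P(|Y-y|\leq C)\lesssim(\det\Gamma)^{-1/2}e^{-\rho}.
\]
\end{lemma}
\begin{proof}
List the letters in order of decreasing $\lambda_a$. Let $\mathcal B$ consist of those whose vector is not in the span of the preceding vectors. Every $v_a$ is a combination, with bounded coefficients, of vectors $v_{a'}$ with $a'\in\mathcal B$ and $\lambda_{a'}\geq\lambda_a$. Thus $\Gamma$ is comparable, as a quadratic form, to ${\rm Id}+\sum_{\mathcal B}\lambda_av_av_a^{\top}$. It follows that $\det\Gamma\asymp\prod_{\mathcal B}(1+\lambda_a)$.

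Condition on $(N_a)_{a\notin\mathcal B}$. The event $|Y-y|\leq C$ leaves boundedly many values for $(N_a)_{a\in\mathcal B}$. Since $\max_n\mathbb P(N_a=n)\lesssim(1+\lambda_a)^{-1/2}$, its probability is at most $K(\det\Gamma)^{-1/2}$.

If $\rho>0$, put $\zeta:=\Gamma^{-1}(y-\mathbb EY)/\rho$. Then $\zeta^{\top}\Gamma\zeta=1$ and $|\zeta|\leq1$. Let $\mathbb P'$ be the law with means $\lambda_ae^{\zeta\cdot v_a}\asymp\lambda_a$. We have
\begin{gather*}
\mathbb P(|Y-y|\leq C)\leq e^C\,\mathbb E\big[e^{\zeta\cdot(Y-y)}\big]\,\mathbb P'(|Y-y|\leq C),\\
\log\mathbb E\big[e^{\zeta\cdot(Y-y)}\big]=-\rho+\sum_a\lambda_a(e^{\zeta\cdot v_a}-1-\zeta\cdot v_a)\leq-\rho+K.
\end{gather*}
Applying the previous paragraph to $\mathbb P'$ proves the upper bound.

Now let $\rho\leq1$ and $\eta:=\Gamma^{-1}(y-\mathbb EY)$. Then
\[
y-\mathbb EY=\eta+\sum_a\lambda_a(v_a\cdot\eta)v_a,\qquad|\eta|\leq1,\qquad|\lambda_av_a\cdot\eta|\leq\sqrt{\lambda_a}.
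\]
By Chebyshev's inequality and independence, with probability at least $K^{-1}$ we have $|N_a-\lambda_a|\leq2\sqrt{\lambda_a}$ for all $a\notin\mathcal B$. For such values,
\[
y-\sum_{a\notin\mathcal B}N_av_a=\eta+\sum_{a\in\mathcal B}y_av_a,\qquad|y_a-\lambda_a|\leq K\sqrt{\lambda_a}.
\]
Let $n_a:=0$ if $\lambda_a\leq1$, and $n_a:=\max(0,\lfloor y_a\rfloor)$ otherwise. Then $|n_a-y_a|$ is bounded, and Stirling's formula gives $\mathbb P(N_a=n_a)\gtrsim(1+\lambda_a)^{-1/2}$. If $N_a=n_a$ for all $a\in\mathcal B$, then $|Y-y|\leq C_0$ for a constant $C_0$. The lower bound follows.
\end{proof}

\begin{proposition}\label{green}
For every sufficiently large $C$, we have $\mathcal G_C(T)\asymp T^{-\beta}(\log T)^\gamma$ as $T\to\infty$.
\end{proposition}
\begin{proof}
Write $m(s):=\sum_{n\in\cA}s_nm_n$ and $\Gamma_n:=\sum_{a\in I_n}\tp_av_av_a^{\top}$.

\emph{Step 1: reduction to an integral.} For $l\in[0,\infty)^{\cA}$, apply Lemma \ref{local} with $\lambda_a=l_n\tp_a$, where $a\in I_n$ and $n\in\cA$. Denote the law by $\mathbb P_l$ and the matrix by $\Gamma(l)$. Since $\int_0^\infty e^{-l}l^h\,dl=h!$, the integral over $l$ of the probability of given letter counts equals the total weight of the tuples with those counts. Hence
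\[
\mathcal G_C(T)=\sum_{u'}\tp(u')\int\mathbb P_l\big(|Y+v(u')-T\one|\leq C\big)\,dl,
\]
where $u'$ runs over tuples of words in the alphabets $I_n$, $n\notin\cA$. These alphabets have total weight less than one. So $\sum_{u'}\tp(u')e^{\varepsilon|v(u')|}<\infty$ for some $\varepsilon\in(0,1)$.

Put $\rho(l):=\|m(l)-T\one\|_{\Gamma(l)}$. A shift by $v(u')$ changes this number by at most $|v(u')|$. Keeping only the empty $u'$ for the lower bound, we get
\begin{equation}\label{twosided}
\int_{\rho\leq1}(\det\Gamma(l))^{-1/2}dl\lesssim\mathcal G_C(T)\lesssim\int e^{-\varepsilon\rho(l)}(\det\Gamma(l))^{-1/2}dl.
\end{equation}
Substitute $l=Tc+s$. For $s\in\R^S\times[0,\infty)^B$, define
\begin{gather*}
\Gamma'(s):={\rm Id}+T\sum_{n\in S}\Gamma_n+\sum_{n\in B}s_n\Gamma_n,\qquad\rho'(s):=\|m(s)\|_{\Gamma'(s)},\\
H(R):=\int_{\rho'\leq R}(\det\Gamma'(s))^{-1/2}ds.
\end{gather*}
As $m$ is injective, both $\rho$ and $\rho'$ are at least $K^{-1}|s|(T+|s|)^{-1/2}$. In particular,
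\begin{equation}\label{sqrt}
\rho'(s)\leq R\quad\Longrightarrow\quad|s|\lesssim\sqrt T\qquad\mbox{for each fixed }R.
\end{equation}
Where $|s|\leq\frac12T\min_Sc_n$, we have $l\geq0$, and the forms $\Gamma(l)$ and $\Gamma'(s)$ are comparable. The remaining region contributes $O(e^{-\sqrt T/K})$ to the right side of (\ref{twosided}).

For $R\geq1$, we have $R^{-2}\Gamma'(s)\leq\Gamma'(R^{-2}s)\leq\Gamma'(s)$. So the map $s\mapsto R^{-2}s$ divides $\rho'$ by at least $R$ and does not decrease the integrand of $H$. It follows that $H(RR')\leq R^{2d}H(R')$ for all $R'>0$. Thus $H(R)\asymp H(1)$ for every fixed $R>0$. Summing over the shells $h-1\leq\rho'\leq h$ in (\ref{twosided}), we obtain
\begin{equation}\label{GH}
H(1)\lesssim\mathcal G_C(T)\lesssim H(1)+e^{-\sqrt T/K}.
\end{equation}

\emph{Step 2: the volume belonging to a profile.} For a profile $x$, put
\[
\Gamma_x:={\rm Id}+\sum_{n\in\cA}T^{x_n}\Gamma_n,\qquad P_x:=\{s\in\R^{\cA}:|s_n|\leq T^{x_n}\mbox{ for all }n,\ \|m(s)\|_{\Gamma_x}\leq1\}.
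\]
We claim that, uniformly in $x$,
\begin{equation}\label{volume}
{\rm vol}(P_x)(\det\Gamma_x)^{-1/2}\asymp T^{-\kappa(x)}.
\end{equation}
The spaces $L(U_x(2y))$, $y>0$, form a chain. So do the spaces $M(U_x(y))$, together with $M(\cA)$. For any two chains there is a basis $e_1,\ldots,e_d$ such that each member of either chain is spanned by a part of the basis. Only finitely many pairs of chains occur, and we fix a basis for each. With $\max\emptyset=0$, put
\[
y_i:=\max\{y:e_i\in L(U_x(2y))\},\qquad y_i':=\max\{y:e_i\in M(U_x(y))\}.
\]
For $a\in I_n$, the vector $v_a$ is a bounded combination of the $e_i$ with $y_i\geq x_n/2$. Conversely, if $y_i>0$, then $e_i$ is a bounded combination of the $v_a$ with $a\in I_n$ and $x_n\geq2y_i$. Comparing support functions, we find that, up to bounded dilations,
\begin{equation}\label{box}
\{w:\|w\|_{\Gamma_x}\leq1\}\quad\mbox{coincides with}\quad\Big\{\sum_iw_ie_i:|w_i|\leq T^{y_i}\Big\}.
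\end{equation}
In the same way, $\{m(s):|s_n|\leq T^{x_n}\}$ coincides with the box having sides $T^{y_i'}$ in the directions $e_i\in M(\cA)$. Therefore $(\det\Gamma_x)^{1/2}\asymp T^{\sum y_i}$ and ${\rm vol}(P_x)\asymp T^{\sum\min(y_i,y_i')}$. This proves (\ref{volume}), because
\[
\sum_i\big(y_i-\min(y_i,y_i')\big)=\int_0^{1/2}{\rm card}\{i:y_i'<y\leq y_i\}\,dy=\kappa(x).
\]

\emph{Step 3: every admissible profile contributes.} Put
\[
D_x(R):=\{s:\rho'(s)\leq R,\ |\log(1+s_n)-x_n\log T|\leq R\mbox{ for }n\in B\}.
\]
We show that, for each sufficiently large $R$ and uniformly in $x\in X$,
\begin{equation}\label{cell}
\int_{D_x(R)}(\det\Gamma'(s))^{-1/2}ds\asymp T^{-\kappa(x)}.
\end{equation}
On $D_x(R)$, the forms $\Gamma'(s)$ and $\Gamma_x$ are comparable. With (\ref{sqrt}), this gives $D_x(R)\subset KP_x$, and the upper bound follows from (\ref{volume}).

For $n\in B$ with $x_n>0$, admissibility provides a vector $g^n$ supported on $U_x(x_n)\setminus S$, with entries at least $1$ there, such that $m(g^n)\in L(U_x(2x_n))$. These vectors can be taken from a fixed finite list. If $x_n=0$, let $g^n$ be the $n$th unit vector. Set $s^*:=\sum_{n\in B}T^{x_n}g^n$. Then $T^{x_n}\leq s^*_n\leq KT^{x_n}$ for $n\in B$, and $\|m(s^*)\|_{\Gamma_x}\leq K$ by (\ref{box}). Hence $s^*+\frac12P_x\subset D_x(R)$ for large $R$, which gives the lower bound.

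\emph{Step 4: no other profile contributes.} We show that there is $R$ such that, for all large $T$,
\begin{equation}\label{cover}
\{\rho'\leq1\}\subset\bigcup_{x\in X}D_x(R).
\end{equation}
Otherwise there is a sequence of triples $(T,R,s)$, with $T,R\to\infty$, in which $s$ violates (\ref{cover}). Define $z\in\R^{\cA}$ by $z_n=\log T$ on $S$ and $z_n=\log(1+s_n)$ on $B$. Pass to a subsequence along which each form in (\ref{forms}), evaluated at $z$, is bounded or tends to $\pm\infty$.

Project $z$ orthogonally onto the common kernel of the bounded forms. This moves it a bounded distance. Divide the result by the common value of its coordinates on $S$, and call the quotient $x$. Then $x\log T=z+O(1)$. Eventually the bounded forms vanish at $x$, and the others have the sign of their limit. By (\ref{sqrt}), $0\leq2z_n\leq\log T+K$ on $B$, so $x$ is a profile. We reach a contradiction once we show that $x$ is admissible.

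Fix $n\in B$ with $x_n>0$, so that $s_n\to\infty$. The sets $U:=U_x(x_n)$ and $U':=U_x(2x_n)\supset S$ are eventually constant. For $n'\in B$, we have
\[
s_{n'}\gtrsim s_n\ \ (n'\in U),\qquad s_{n'}=o(s_n)\ \ (n'\notin U),\qquad s_{n'}=o(s_n^2)\ \ (n'\notin U').
\]
For a unit vector $\zeta\perp L(U')$, the inequality $\rho'(s)\leq1$ gives
\[
|\zeta\cdot m(s)|\leq(\zeta^{\top}\Gamma'(s)\zeta)^{1/2}=o(s_n).
\]
Thus $\sum_{n'\in U\setminus S}s_{n'}m_{n'}$ is at distance $o(s_n)$ from $L(U')$. Now project its coefficient vector onto the fixed subspace of coefficient vectors whose combination lies in $L(U')$. The coefficients change by $o(s_n)$, so they remain positive. Hence $x$ is admissible.

\emph{Step 5: summation.} Let $\mathcal N$ be a maximal $(1/\log T)$-separated subset of $X$. For large fixed $R$, the sets $D_x(R)$, $x\in\mathcal N$, cover $\{\rho'\leq1\}$ by (\ref{cover}). They lie in $\{\rho'\leq R\}$ and have bounded overlap. By (\ref{cell}),
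\[
H(1)\asymp\sum_{x\in\mathcal N}T^{-\kappa(x)}.
\]
For $h\geq1$, at most $Kh^d(\log T)^\gamma$ points of $\mathcal N$ lie within $h/\log T$ of $X^*$. At least $K^{-1}(\log T)^\gamma$ of them lie within $1/\log T$ of $X^*$. Lemma \ref{poly} now gives $H(1)\asymp T^{-\beta}(\log T)^\gamma$, and (\ref{GH}) finishes the proof.
\end{proof}

\section{The order of the moment sums and quantization errors for $\mu$}
For each dominant $\sigma$, fix a minimizer $\theta$ in (\ref{dual}). By Proposition \ref{attained}, the alphabets $I_n=G_{A_n}$, with the weights $\tp_a$ and the vectors $v_a$, satisfy the hypotheses of Section 4. Let $\beta_\sigma,\gamma_\sigma$ be the exponents (\ref{exponents}). With $\sigma$ ranging over the dominant orderings, define
\begin{equation}\label{global}
\beta(q):=\min\beta_\sigma,\qquad\gamma(q):=\max\{\gamma_\sigma:\beta_\sigma=\beta(q)\}.
\end{equation}
For the other $\sigma\in\cO$, fix a feasible $\theta$ with $\theta\cdot\one<\tau(q)$.

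\begin{proof}[Proof of Theorem \ref{mthm1}]
Let $C$ be large and $\sigma$ dominant. By Proposition \ref{green},
\[
\sum_{u\in\cU_\sigma(t,C)}p(u)^q\asymp e^{\tau(q)t}\,\mathcal G_C(t)\asymp e^{\tau(q)t}\,t^{-\beta_\sigma}(\log t)^{\gamma_\sigma}.
\]
By (\ref{window}), this is at most $K\Sigma_q(t)$. Conversely, the sum includes the codes of all cubes fitted by $\sigma$. By Lemma \ref{product}, the cubes fitted by non-dominant orderings contribute an exponentially smaller amount. Hence
\[
\Sigma_q(t)\asymp e^{\tau(q)t}\,t^{-\beta(q)}(\log t)^{\gamma(q)},
\]
and Lemmas \ref{balls} and \ref{poly} give the stated estimate. Lemma \ref{product} also gives $\Sigma_q(t)\lesssim e^{\tau(q)t}$. So $\beta(q)=0$ forces $\gamma(q)=0$.
\end{proof}

We turn to quantization. As the limit of $t^{-1}\log\Sigma_q(t)$, the function $\tau$ is convex and non-increasing, and $\tau(1)=0$. Every $G_A$ has at least two classes, so $\nu(Q)\leq e^{-t/K}$ on $\Omega_t$, and $\tau(0)>0$. Thus $q:=q_r$ is well defined and lies in $(0,1)$.

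The pairs $(h,Q)$, with $h\in\{0,1,\ldots\}$ and $Q\in\Omega_h$, form a tree under refinement. Put $J(h,Q):=rh-\log\nu(Q)$. By (f2), the tree has bounded degree, and $J$ increases by an amount in $[r,K]$ along each edge. As in \cite{KZ,Zhu}, we stop at a threshold. For $T>0$, let $\Upsilon_T$ be the set of vertices with $J\geq T$ whose parent has $J<T$, and put $\psi(T):={\rm card}(\Upsilon_T)$. The cubes of $\Upsilon_T$ partition $G^{\mathbb N}$.

\begin{lemma}\label{count}
As $T\to\infty$, we have $\psi(T)\asymp e^{qT}T^{-\beta(q)}(\log T)^{\gamma(q)}$.
\end{lemma}
\begin{proof}
Let $\sigma$ be dominant. Keep the weights $\tp_a$, but replace the vectors by
\[
\widehat v_a:=rv_a-(\log p_a)\one.
\]
The new means are $\widehat m_n=rm_n+b_n\one$ with $b_n\geq0$. So $\sum c_n\widehat m_n$ is a positive multiple of $\one$. For $U\supset S$, the old and the new spaces $M(U)$ both contain $\one$ and agree modulo $\one$. They therefore coincide, and the same holds for $L(U)$. It follows that the $\widehat m_n$, $n\in\cA$, are independent, and that $S$, $X$ and $\kappa$ are unchanged.

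Let $C$ be large and let $\widehat\cU_\sigma$ be the set of tuples with $|\widehat v(u)-T\one|\leq C$. For such a tuple, put $t:=(T+\log p(u))/r$. Then $u\in\cU_\sigma(t,C/r)$, and $t\asymp T$ because $0\leq-\log p(u)\leq K|v(u)|$. Since $\theta\cdot\one=rq$, we have $\tp(u)\asymp p(u)^qe^{-rqt}=e^{-qT}$. Proposition \ref{green} gives
\[
{\rm card}(\widehat\cU_\sigma)\asymp e^{qT}T^{-\beta_\sigma}(\log T)^{\gamma_\sigma}.
\]
By Lemma \ref{overlap}, the map $u\mapsto(\lfloor t\rfloor,Q_{\lfloor t\rfloor}(\omega^u))$ is boundedly many-to-one on $\widehat\cU_\sigma$, and its values satisfy $|J-T|\leq K$. Such vertices lie at bounded tree distance from $\Upsilon_T$. Hence ${\rm card}(\widehat\cU_\sigma)\lesssim\psi(T)$.

Conversely, let $(h,Q)\in\Upsilon_T$. If a dominant $\sigma$ fits $Q$, then the code of $Q$ belongs to $\widehat\cU_\sigma$. This code determines $Q$, and leaves boundedly many choices for $h$. In all cases $h\geq T/K$ and $e^{qT}\nu(Q)^qe^{-rqh}\asymp1$. By Lemma \ref{product}, the non-dominant orderings therefore account for at most $Ke^{qT}\sum_{h\geq T/K}e^{-\varepsilon h}$ vertices, for some $\varepsilon>0$. This is negligible.
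\end{proof}

The measure $\mu$ need not be doubling, and cubes of very different levels in $\Upsilon_T$ may be adjacent. We handle this with the farthest-point ordering of Gonzalez \cite{Gon}.

\begin{lemma}\label{error}
There is $\varepsilon>0$ such that $e_{k,r}^r(\mu)\lesssim\psi(T)e^{-T}$ for $k\geq\psi(T)$, and $e_{k,r}^r(\mu)\gtrsim\psi(T)e^{-T}$ for $1\leq k\leq\varepsilon\psi(T)$.
\end{lemma}
\begin{proof}
For the first assertion, place one point in each box $F_Q$, $(h,Q)\in\Upsilon_T$.

For the second, let $Q\in\Omega_h$, and choose $j$ with $\ell_j$ maximal. The cube puts no condition on the letters after position $\ell_j$. So, conditionally on $Q$, the $j$th coordinate of $\Pi$ is distributed as a copy of the $j$th marginal of $\mu$, scaled by a factor comparable to $e^{-h}$. No marginal is a point mass. Hence there is a constant $\eta>0$ such that every $Q$ has two subsets, each of mass at least $\eta\nu(Q)$, whose images under $\Pi$ are at distance at least $4\eta e^{-h}$.

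Let $\alpha$ have at most $k$ points. Call $(h,Q)\in\Upsilon_T$ \emph{served} if both images are at distance less than $\eta e^{-h}$ from $\alpha$. A vertex which is not served contributes at least $\eta^{1+r}e^{-J(h,Q)}\gtrsim e^{-T}$ to $\int{\rm dist}(\Pi\omega,\alpha)^rd\nu(\omega)$. It is therefore enough to prove that at most $Kk$ vertices are served.

Enumerate $\alpha$ as $a_1,a_2,\ldots$, where each $a_i$ is farthest from its predecessors. Let $\rho_i$ be its distance from them, with $\rho_1=\infty$. The sequence $(\rho_i)$ is non-increasing, and every point of $\alpha$ is at distance less than $\eta e^{-h}$ from $\{a_i:\rho_i\geq\eta e^{-h}\}$. If $(h,Q)$ is served, the latter set has points $a_i$ and $a_{i'}$ at distance less than $2\eta e^{-h}$ from the two images. They are distinct, say $i>i'$. Thus
\[
\eta e^{-h}\leq\rho_i\leq|a_i-a_{i'}|\leq Ke^{-h},\qquad{\rm dist}(a_i,F_Q)\leq2\eta e^{-h}.
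\]
For a given $i$, there are boundedly many such $h$. By (f1), each of them allows boundedly many $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm2}]
For large $k$, choose $T$ with $e^{qT}T^{-\beta(q)}(\log T)^{\gamma(q)}=k$. Then $T\asymp\log k$. By Lemma \ref{count}, there is a constant $K$ with $\psi(T-K)\leq k\leq\varepsilon\psi(T+K)$, and both bounds are comparable to $k$. Lemma \ref{error} yields
\[
e_{k,r}^r(\mu)\asymp ke^{-T}\asymp k^{1-1/q}\big((\log k)^{-\beta(q)}(\log\log k)^{\gamma(q)}\big)^{1/q}.
\]
Since $1/q=1+r/s_r$, the theorem follows.
\end{proof}

\section{The values of the exponents}
\begin{proof}[Proof of Theorem \ref{mthm3}]
(a) Every minimizer satisfies $Z_{A_d}=1$, and $Z_{A_d}$ is now strictly convex. So the minimizer is unique. As $d\in S$, we have $L(S)=\R^d$. Hence every profile is admissible, and
\[
\kappa(x)=\tfrac12(d-{\rm card}(S))-\sum_{n\in B}x_n.
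\]
Its minimum $\frac12(d-{\rm card}(\cA))$ is attained at a single point.

(b) Let $g_1(x)=x/3$ and $g_2(x)=(2x+1)/3$. Take the four maps $(g_i,g_j)$ with
\[
p_{11}=p_{22}=\tfrac14+\varepsilon,\qquad p_{12}=p_{21}=\tfrac14-\varepsilon.
\]
For $0<q<1$, define $t=t(q)>0$ by $\alpha_1+\alpha_2=1$, where $\alpha_i:=2^{-q}(i/3)^t$. Then $\alpha_1\neq\alpha_2$ and
\[
Z_{\{1,2\}}(t,t)=(1+4\varepsilon)^q(\alpha_1^2+\alpha_2^2)+2(1-4\varepsilon)^q\alpha_1\alpha_2.
\]
At $\varepsilon=0$, this equals $1$ and has derivative $4q(\alpha_1-\alpha_2)^2>0$.

Take a compact interval in $(0,1)$ on which $2t(q)-rq$ changes sign. For small $\varepsilon>0$ and all $q$ in this interval, the solution $s$ of $Z_{\{1,2\}}(s,s)=1$ exceeds $t$. At $\theta=(s,s)$, both $Z_{\{1\}}$ and $Z_{\{2\}}$ are less than $1$, and $m_2$ is a multiple of $\one$ by symmetry. By (\ref{kkt}), $\theta$ is the minimizer for both orderings. So $\tau(q)=2s$, and $\beta(q)=\frac12$ by (a). Since $s\to t(q)$ as $\varepsilon\to0$, the interval contains $q_r$ when $\varepsilon$ is small.

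(c) Let $h_0(x)=x/2$, $h_1(x)=(x+1)/2$, $g_1(x)=x/4$ and $g_2(x)=(x+15)/16$. Take the maps
\[
(h_0,g_i,g_j)\quad(i,j\in\{1,2\}),\qquad(h_1,g_1,g_1).
\]
We may use $\cO=\{(1,2,3),(1,3,2)\}$, and the vectors $\chi(i)$ span $\R^3$. Let $q=0$, let $w=4^{-s}\in(0,1)$ solve $(w+w^2)^2+w^2=2$, and put $\theta=(1,s,s)$. Then $Z_{\{1\}}=Z_{\{1,2,3\}}=1$, while the strict Cauchy-Schwarz inequality gives
\[
Z_{\{1,2\}}=Z_{\{1,3\}}=\tfrac12\big((w+w^2)+w\big)<1.
\]
We have $m_1=(\log2,0,0)$ and $m_3=(\log2,b,b)$ with $b>\log2$. So (\ref{kkt}) holds for both orderings. By (a), $\dim_BE=1+2s$ and $\beta(0)=\frac12$. The minimizer is unique and differs from $\theta^\sigma$, so $\tau^*_\sigma(0)>1+2s$.

(d) Let $D\in\{1,2\}$ and $d=2D+3$. Label the coordinates by $\{0\}\cup I$, where $I:=\{1,\ldots,2D+2\}$, and put $I':=\{1,\ldots,D+1\}$. Let $V_0\subset\R^I$ be spanned by the indicator vectors of the $D+2$ sets
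\[
I',\qquad I\setminus I',\qquad\{j,j+D+1\}\quad(1\leq j\leq D).
\]
These vectors are independent, and $V_0$ projects onto both $\R^{I'}$ and $\R^{I\setminus I'}$. Let $\zeta$ be uniformly distributed on these vectors and their negatives.

Let $Y$ be independent of $\zeta$, with values in $\{\frac12,\frac32\}^I$ and rational probabilities, such that
\[
\mathbb E\prod_{j\in A}Y_j=1\quad\mbox{for }A\in\{\emptyset,I',I\},\qquad\mathbb E\prod_{j\in A}Y_j<1\quad\mbox{for all other }A\subset I.
\]
Such a law exists. These moments are the image of the law under an invertible rational linear map, and they all equal $1$ for the uniform law, which we may perturb.

Choose a list $(Y^l,\zeta^l)$, $0\leq l<R$, whose empirical distribution is the law of $(Y,\zeta)$. Choose an integer $h\geq3$ with $4^{h-1}>R$. For each $l$ and each $j\in I$, select $Y^l_j2^{h+\zeta^l_j}$ non-overlapping subintervals of $[0,1]$ of length $4^{-h-\zeta^l_j}$. For each $l$, take the increasing maps onto all products of $[\frac lR,\frac{l+1}R]$ with one selected interval in each coordinate $j\in I$. We may let $\cO$ consist of the orderings beginning with $0$, and then (\ref{sep}) holds.

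For $q=0$ and $\theta=(1,\frac12,\ldots,\frac12)$, we have $Z_{\{0\}\cup A}(\theta)=\mathbb E\prod_{j\in A}Y_j$. For $A\in\{\emptyset,I',I\}$, the corresponding mean is $(\log R,\,h\log4\cdot1_A)$. So (\ref{kkt}) holds for every $\sigma\in\cO$, with $S=\{1,d\}$, and $\tau(0)=D+2$. Also, $L(S)=\R\oplus V_0$ has dimension $D+3$.

If $\{0\}\cup I'$ is not one of the sets $A_n$, then $B=\emptyset$, $\beta_\sigma=\frac{D+1}2$ and $\gamma_\sigma=0$. Otherwise $B=\{n\}$, with $m_n\in L(S)$ and $L(\cA)=\R^d$. Hence $X=[0,\frac12]$. The integrand of $\kappa(x)$ equals $2D$, $D$ and $D+1$ on $(0,\frac x2]$, $(\frac x2,x]$ and $(x,\frac12]$, respectively. Thus
\[
\kappa(x)=\frac{D+1}2+\Big(\frac D2-1\Big)x.
\]
So $(\beta(0),\gamma(0))$ equals $(\frac34,0)$ for $D=1$ and $(\frac32,1)$ for $D=2$.
\end{proof}

In the sponge of (c), one coordinate is contracted least by every map. If instead one coordinate is contracted most, the closed formula is correct. This is the situation in the Fraser-Jurga example, so the following result proves the conjecture in \cite[Section 4]{K23}.

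\begin{proposition}\label{conj}
Let $d=3$, let $\chi_3(i)\geq\max\{\chi_1(i),\chi_2(i)\}$ for all $i\in G$, and let $\cO=\{(1,2,3),(2,1,3)\}$. Then $\dim_BE=\max_{\sigma\in\cO}\tau^*_\sigma(0)$.
\end{proposition}
\begin{proof}
Let $q=0$. Solve $Z_{\{1,2,3\}}=1$ for $\theta_3$, and write $\theta\cdot\one=g(\theta_1,\theta_2)$ on this surface. The function $g$ is convex. It is non-decreasing in each variable, since the hypothesis gives $\partial\theta_3/\partial\theta_j\geq-1$. The equation $Z_{\{1,2\}}=1$ defines a convex decreasing bijection $\theta_2=\phi(\theta_1)$ of $\R$. So $g^*(s):=g(s,\phi(s))$ is convex.

Let $t_j$ solve $Z_{\{j\}}=1$, and put $s_2:=\phi^{-1}(t_2)$. Since $G_{\{1,2\}}$ embeds in $G_{\{1\}}\times G_{\{2\}}$, we have $Z_{\{1,2\}}(t_1,t_2)\leq1$. Hence $s_2\leq t_1$. The two numbers $\tau_\sigma(0)$ are the infima of $g^*$ over $[t_1,\infty)$ and over $(-\infty,s_2]$. The two closed forms are $g^*(t_1)$ and $g^*(s_2)$. By convexity, one of these infima equals $\max\{g^*(t_1),g^*(s_2)\}$.
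\end{proof}

\begin{remark}\label{question}
Let $c^\sigma$ be the coordinate vector of $\one$ in the basis $(m_n)$ taken at $\theta^\sigma$. The condition $c^\sigma\geq0$ is written $\mathbf P^*_\sigma\in\mathcal Q^\sigma$ in \cite{K23}. Question 2.4 of that paper asks when $\tau=\max_\sigma\tau^*_\sigma$. By (\ref{kkt}), $\tau_\sigma=\tau_\sigma^*$ if and only if $c^\sigma\geq0$. So the equality holds exactly when $c^\sigma\geq0$ for some ordering maximizing $\tau_\sigma^*$. In other words, the sufficient condition of \cite[Corollary 2.3]{K23} is also necessary.

The question further asks whether, when $c^\sigma\geq0$ fails, the variational supremum is attained on the boundary. In our notation, this is the supremum of $\Phi$ over $\{\xi\geq0:V\xi=\one\}$, and the boundary is the set where some $|\xi|_n$ vanishes. The answer is yes.

Suppose that a maximizer $\xi$ has $|\xi|_n>0$ for all $n$. Rescaling its $d$ blocks shows that the concave homogeneous function $x\mapsto\max\{\Phi(\xi'):V\xi'=x\}$ is finite near $\one$. A supergradient $\theta$ at $\one$ satisfies $\Phi(\xi')\leq\theta\cdot V\xi'$ for all $\xi'$, with equality at $\xi$. As in Proposition \ref{attained}, $\theta$ is feasible. By Jensen's inequality, the $n$th block of $\Phi(\xi)-\theta\cdot V\xi$ is at most $|\xi|_n\log Z_{A_n}(\theta)\leq0$. Equality forces $Z_{A_n}(\theta)=1$ and $\xi_a=|\xi|_n\tp_a$ for all $n$ and $a\in G_{A_n}$. Hence $\theta=\theta^\sigma$ and $c^\sigma_n=|\xi|_n>0$.
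\end{remark}

\end{document}
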